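\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{Action Frequencies of Misspecified Bayesian Learners:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian agent with a possibly misspecified model chooses repeatedly among finitely many actions. The main theorem of Esponda, Pouzo and Yamamoto says that the frequency of her actions eventually tracks solutions of a differential inclusion. We give a short proof, under the same assumptions, that needs no uniform law of large numbers and no stochastic approximation theory. The statement requires one correction. As printed, it asks the tracking solution to start exactly at the current frequency, and we show by example that this is false. We prove it with the starting error allowed to vanish asymptotically, which is what the original argument establishes. We recover the printed statement when solutions depend lower hemi-continuously on their initial point.
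\end{abstract}

\section{Introduction}

An agent who learns with a wrong model can reach different conclusions depending on what she does, because her actions determine her data. This feedback can make a monopolist's prices oscillate forever \citep{nyarko}, or lead an overconfident person steadily away from the truth \citep{hks}. \citet{epy}, henceforth EPY, found a general way to analyze it. They follow the frequency $\sigma$ of past actions, and their main result (Theorem 2) is that, on a logarithmic time scale, this frequency is eventually approximated by solutions of
\[
\dot\sigma\in\Delta F(\Delta\Theta(\sigma))-\sigma .
\]
Here $\Theta(\sigma)$ is the set of models that best fit the data generated by $\sigma$, and $F$ gives the actions that the agent may take at each belief.\footnote{Statements and numbering refer to the version of arXiv:1904.08551 whose Section 5 is titled ``Convergence results.'' We make no claim about the wording of the journal version.}

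EPY's proof has two parts. The first controls beliefs uniformly over frequencies. It uses one covering argument to get a uniform law of large numbers, and another to bound the prior mass of nearly best-fitting models. The second part enlarges the inclusion, shows that the enlargement has a closed graph, and passes to the limit in the derivatives of the frequency path by the Banach--Alaoglu theorem and Mazur's lemma.

We avoid all of these steps by working near one frequency $\sigma$ at a time. Comparing two small sets of models shows that, late in the process, the agent uses only actions in $F(\Delta\Theta(\sigma))$ while her frequency is near $\sigma$. Her average action over a short window then lies in a fixed face of the simplex. This is a statement about increments of the path, so it survives uniform limits, and shrinking the window gives the inclusion. The whole argument consists of Theorem \ref{thm:beliefs}, Lemma \ref{lem:local} and Theorem \ref{thm:main}.

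Our statement differs from EPY's in one respect, and it has to. They require the approximating solution to start \emph{exactly} at the current frequency. That assertion is false, even for an expected utility maximizer who is never indifferent along her path (Example \ref{ex}). Their proof shows that limits of time shifts of the frequency path are solutions, which yields an approximating solution that starts \emph{arbitrarily close} to the current frequency. We prove this in full generality. We also give a condition under which the printed statement holds, and check that the corrected theorem still delivers EPY's results on convergence to equilibria and attracting sets.

Our proof draws on earlier ideas. Concentration of misspecified posteriors is due to \citet{berk}, and \citet{ep16} extend it to endogenous data. \citet{ep25} formulate it along subsequences, as we do, and \citet{fls} give pathwise bounds; see \citet{ep26} for a survey. Bounding the likelihood by its extremes over a small neighborhood is the device of \citet{wald}. Passing to the limit in difference quotients is a classical way to show that approximate solutions of an inclusion converge to solutions \citep[Chapter 2]{filippov}. Our contribution is to see that these two local arguments fit together directly, so that the uniform estimates between them can be dropped.

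The problem with the initial point also has a precedent. EPY take the form of their statement from \citet{bhs}, who later corrected it in the same way, following an observation of Schechtman \citep[see][]{bhsnote,bianchi}. That work concerns general recursions. Example \ref{ex} shows that the failure occurs for Bayesian learners too, which we have not seen noted before.

Section \ref{sec:env} describes the environment. Sections \ref{sec:beliefs} and \ref{sec:freq} treat beliefs and action frequencies, and Section \ref{sec:conv} discusses convergence. The Appendix contains only proofs of consequences of the two theorems.

\section{The environment}\label{sec:env}

\emph{Objective environment.} In period $k=1,2,\dots$ the agent takes an action $x_k$ in a finite set $X$ and observes a consequence $y_k\in Y$. Conditional on the past and on $x_k$, the law of $y_k$ is $Q(\cdot\mid x_k)$. We write $\Delta Z$ for the Borel probability measures on $Z$ and $\delta_z$ for the point mass at $z$. On $\R^X\supset\Delta X$ we use the maximum norm.

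\begin{assumption}\label{a1}
$Y$ is a Borel subset of a Euclidean space, and each $Q(\cdot\mid x)$ has a density $q(\cdot\mid x)$ with respect to a common $\nu\in\Delta Y$.
\end{assumption}

EPY also assume that $Y$ is compact and that payoffs are integrable. We need neither.

\medskip
\emph{Subjective family of models.} The agent considers models $\theta\in\Theta$, each specifying distributions $Q_\theta(\cdot\mid x)$. None of them has to be correct.

\begin{assumption}\label{a2}
$\Theta$ is a compact subset of a Euclidean space. For every $x\in X$: (i) each $Q_\theta(\cdot\mid x)$ has a $\nu$-density $q_\theta(\cdot\mid x)$; (ii) $\theta\mapsto q_\theta(y\mid x)$ is continuous for $Q(\cdot\mid x)$-almost every $y$; (iii) there is $g_x\in L^2(Q(\cdot\mid x))$ such that, for each $\theta$, the log-likelihood ratio
\[
\ell_\theta(x,y)=\ln\frac{q(y\mid x)}{q_\theta(y\mid x)}
\]
satisfies $|\ell_\theta(x,y)|\le g_x(y)$ for $Q(\cdot\mid x)$-almost every $y$.
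\end{assumption}

Apply (iii) to a countable dense set of models and then use (ii). Outside a single $Q(\cdot\mid x)$-null set, $\theta\mapsto\ell_\theta(x,y)$ is then continuous and bounded in absolute value by $g_x(y)<\infty$. We discard these null sets. Infima and suprema of $\ell_\theta$ over open sets of models can now be taken over countable subsets, so they are measurable.

\medskip
\emph{Bayesian learning.} The agent starts period 1 with the prior $\mu_1=\mu_0\in\Delta\Theta$. By Bayes' rule, her belief after $k$ observations is
\begin{equation}\label{eq:bayes}
\mu_{k+1}(U)=\frac{\int_U \exp\bigl(-\sum_{i\le k}\ell_\theta(x_i,y_i)\bigr)\,\mu_0(d\theta)}{\int_\Theta \exp\bigl(-\sum_{i\le k}\ell_\theta(x_i,y_i)\bigr)\,\mu_0(d\theta)} .
\end{equation}

\begin{assumption}\label{a3}
Every nonempty open subset of $\Theta$ has positive prior probability.
\end{assumption}

We give $\Delta\Theta$ the topology of weak convergence. It is then compact and metrizable, and $\mu^n\to\mu$ implies $\mu(U)\le\liminf_n\mu^n(U)$ for open $U$ (the portmanteau theorem).

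\medskip
\emph{Policies.} The agent plays $x_k=f(\mu_k)$, where $f$ is a measurable selection from a policy correspondence $F:\Delta\Theta\rightrightarrows X$. Probabilities refer to the law of the history induced by $f$. For $M\subseteq\Delta\Theta$, let $F(M)=\bigcup_{\mu\in M}F(\mu)$.

\begin{assumption}\label{a4}
$F$ is upper hemi-continuous.
\end{assumption}

Since $X$ is finite, this means that $\mu^n\to\mu$ and $x\in F(\mu^n)$ for all $n$ imply $x\in F(\mu)$.

\medskip
\emph{Action frequency.} Let $\sigma_k=k^{-1}\sum_{i\le k}\delta_{x_i}$, and fix any $\sigma_0\in\Delta X$.

\section{Asymptotic characterization of beliefs}\label{sec:beliefs}

We first identify the beliefs that can accompany a given limiting frequency.

\begin{defn}
The \textbf{Kullback--Leibler divergence} of model $\theta$ at $\sigma\in\Delta X$ is
\[
K(\theta,\sigma)=\sum_{x\in X}\sigma(x)\int\ell_\theta(x,y)\,Q(dy\mid x).
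\]
Its minimum over $\theta$ is $K^*(\sigma)$, and the set of minimizers is $\Theta(\sigma)$.
\end{defn}

By dominated convergence $K$ is continuous, so $\Theta(\sigma)$ is nonempty and compact. We identify $\Delta\Theta(\sigma)$ with the beliefs that give it probability one.

To rule out a model, it is enough to find one competitor that fits better and to compare small neighborhoods of the two. Countably many neighborhoods suffice, so we only need a scalar strong law: if real random variables $\xi_i$ are uncorrelated, with mean zero and uniformly bounded variances, then $k^{-1}\sum_{i\le k}\xi_i\to0$ almost surely \citep[Theorem 5.1.2]{chung}.

\begin{thm}\label{thm:beliefs}
Under Assumptions \ref{a1}--\ref{a3}, almost every history has the following property. If $k_n\to\infty$, $\sigma_{k_n}\to\sigma$ and $\mu_{k_n+1}\to\mu$, then $\mu\in\Delta\Theta(\sigma)$.
\end{thm}

\begin{proof}
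Fix a countable base of nonempty open subsets of $\Theta$. For $U,V$ in the base, put
\[
\psi_{UV}(x,y)=\inf_{\theta\in U}\ell_\theta(x,y)-\sup_{\theta\in V}\ell_\theta(x,y),
\qquad
\Psi_{UV}(\sigma)=\sum_{x}\sigma(x)\int\psi_{UV}(x,y)\,Q(dy\mid x).
\]
Since $|\psi_{UV}(x,y)|\le2g_x(y)$, the variables $\psi_{UV}(x_i,y_i)-\Psi_{UV}(\delta_{x_i})$ are martingale differences with uniformly bounded variances. Hence, almost surely, for all pairs $U,V$,
\begin{equation}\label{eq:lln}
\frac1k\sum_{i\le k}\psi_{UV}(x_i,y_i)-\Psi_{UV}(\sigma_k)\to0 .
\end{equation}
Fix such a history, and let $k_n,\sigma,\mu$ be as in the statement.

Take $\theta\notin\Theta(\sigma)$ and $\theta'\in\Theta(\sigma)$. As $U\ni\theta$ and $V\ni\theta'$ shrink to these points, dominated convergence gives $\Psi_{UV}(\sigma)\to K(\theta,\sigma)-K(\theta',\sigma)>0$. Fix $U\ni\theta$ and $V$ with $\Psi_{UV}(\sigma)>0$. Restricting the denominator of \eqref{eq:bayes} to $V$ gives
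\[
\mu_{k+1}(U)\le\frac{1}{\mu_0(V)}\exp\Bigl(-\sum_{i\le k}\psi_{UV}(x_i,y_i)\Bigr).
\]
By \eqref{eq:lln}, the sum tends to $+\infty$ along $(k_n)$. So $\mu(U)=0$ by the portmanteau theorem. Countably many such sets $U$ cover $\Theta\setminus\Theta(\sigma)$, which is therefore $\mu$-null.
\end{proof}

The next lemma translates this into a restriction on actions. It is all that we will use about learning.

\begin{lem}\label{lem:local}
Under Assumptions \ref{a1}--\ref{a4}, almost every history has the following property. For each $\sigma\in\Delta X$ there is $\varepsilon>0$ such that
\[
x_{k+1}\in F(\Delta\Theta(\sigma))\quad\text{whenever } k>1/\varepsilon\text{ and }\|\sigma_k-\sigma\|<\varepsilon .
\]
\end{lem}

\begin{proof}
Fix a history as in Theorem \ref{thm:beliefs}. If the claim fails at $\sigma$, there are $k_n\to\infty$ with $\sigma_{k_n}\to\sigma$ and $x_{k_n+1}\notin F(\Delta\Theta(\sigma))$. Along a subsequence, $x_{k_n+1}$ is a constant $x$ and $\mu_{k_n+1}$ converges to some $\mu$. Then $x\in F(\mu)$ by Assumption \ref{a4} and $\mu\in\Delta\Theta(\sigma)$ by Theorem \ref{thm:beliefs}, a contradiction.
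\end{proof}

EPY's characterization of beliefs (their Theorem 1) also follows, although we do not need it below.

\begin{cor}\label{cor}
Under Assumptions \ref{a1}--\ref{a3}, $\int\bigl(K(\theta,\sigma_k)-K^*(\sigma_k)\bigr)\mu_{k+1}(d\theta)\to0$ almost surely.
\end{cor}

\begin{proof}
See Appendix \ref{app:cor}.
\end{proof}

\section{Asymptotic characterization of action frequencies}\label{sec:freq}

Frequencies obey $\sigma_{k+1}-\sigma_k=(\delta_{x_{k+1}}-\sigma_k)/(k+1)$, so it is natural to let period $k+1$ last $1/(k+1)$ units of time. Put $\tau_0=0$ and $\tau_k=\sum_{i\le k}1/i$. The \textbf{interpolation} $\w:\R\to\Delta X$ satisfies $\w(\tau_k)=\sigma_k$, is affine on each $[\tau_k,\tau_{k+1}]$, and equals $\sigma_0$ at negative times. For $t\ge0$, define $k(t)$ by $\tau_{k(t)}\le t<\tau_{k(t)+1}$. Then $\w$ is 1-Lipschitz, and for $t>0$ other than the points $\tau_k$,
\begin{equation}\label{eq:w}
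\dot\w(t)+\sigma_{k(t)}=\delta_{x_{k(t)+1}},
\qquad
\|\w(t)-\sigma_{k(t)}\|\le\frac1{k(t)+1}.
\end{equation}

Informally, $\dot\w+\w$ is the current action, and Lemma \ref{lem:local} says which actions are possible. This leads to the differential inclusion
\begin{equation}\label{eq:di}
\dot\z(s)\in\Delta F(\Delta\Theta(\z(s)))-\z(s).
\end{equation}
A \textbf{solution} on an interval is a path in $\Delta X$ that is absolutely continuous on compact subintervals and satisfies \eqref{eq:di} almost everywhere. Let $S$ be the set of solutions on $\R$, and let $S^T_\sigma$ be the set of solutions on $[0,T]$ with $\z(0)=\sigma$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{a1}--\ref{a4}, almost every history has the following property. Every sequence $t_n\to\infty$ has a subsequence along which $\w(t_n+\cdot)$ converges, uniformly on compact intervals, to a solution of \eqref{eq:di}. Consequently, for all $T>0$,
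\begin{equation}\label{eq:apt}
\lim_{t\to\infty}\ \inf_{\z\in S}\ \sup_{0\le s\le T}\|\w(t+s)-\z(s)\|=0 .
\end{equation}
\end{thm}

\begin{proof}
Fix a history as in Lemma \ref{lem:local}. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\w(t_n+\cdot)$ converges uniformly on compact intervals to some $\z:\R\to\Delta X$. The limit is 1-Lipschitz, hence absolutely continuous and differentiable almost everywhere. By \eqref{eq:w}, we also have $\sigma_{k(t_n+r)}\to\z(r)$ uniformly for $r$ in compact intervals.

Fix $s$ at which $\z$ is differentiable. The set $C=\Delta F(\Delta\Theta(\z(s)))$ is a face of the simplex, so it is closed and convex. Take the $\varepsilon$ that Lemma \ref{lem:local} assigns to $\z(s)$, and let $0<h<\varepsilon$. For large $n$ and all $r\in[s,s+h]$, we have $k(t_n+r)>1/\varepsilon$ and $\|\sigma_{k(t_n+r)}-\z(s)\|<\varepsilon$. Hence $\delta_{x_{k(t_n+r)+1}}\in C$. Averaging the identity in \eqref{eq:w} over this window gives
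\begin{equation}\label{eq:avg}
\frac{\w(t_n+s+h)-\w(t_n+s)}{h}+\frac1h\int_s^{s+h}\sigma_{k(t_n+r)}\,dr\ \in\ C .
\end{equation}
Let $n\to\infty$ and then $h\downarrow0$. We obtain $\dot\z(s)+\z(s)\in C$, which is \eqref{eq:di}.

If \eqref{eq:apt} failed, its infimum would stay bounded away from zero along some $t_n\to\infty$, and no subsequence could converge to a solution.
\end{proof}

The proof covers random and history-dependent choices from $F(\mu_k)$ without change.\footnote{It also extends to correspondences $F:\Delta\Theta\rightrightarrows\Delta X$ with closed graph, where $x_k$ is drawn from a mixed action $\alpha_k\in F(\mu_k)$. Let $C$ be the convex hull of the compact set $F(\Delta\Theta(\z(s)))$. Given $\eta>0$, the proof of Lemma \ref{lem:local} provides an $\varepsilon$ for which $\dist(\alpha_{k+1},C)\le\eta$ throughout the window. The series $\sum_k(\delta_{x_k}-\alpha_k)/k$ converges almost surely, being an $L^2$-bounded martingale. So replacing $\delta_{x_k}$ by $\alpha_k$ changes the average in \eqref{eq:avg} by $o(1)$ as $n\to\infty$. Thus $\dist(\dot\z(s)+\z(s),C)\le\eta$ for every $\eta>0$.} The first assertion of the theorem is the conclusion reached in EPY's Appendix A.4. Their Theorem 2, however, asserts that
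\begin{equation}\label{eq:anchored}
\lim_{t\to\infty}\ \inf_{\z\in S^T_{\w(t)}}\ \sup_{0\le s\le T}\|\w(t+s)-\z(s)\|=0 .
\end{equation}
In \eqref{eq:apt} the gap between $\z(0)$ and $\w(t)$ tends to zero, whereas in \eqref{eq:anchored} it must equal zero. To close the gap one has to move the initial point of a solution without moving the solution much. This is lower hemi-continuity.

\begin{prop}\label{prop:anchored}
Under Assumptions \ref{a1}--\ref{a4}, almost surely, \eqref{eq:anchored} holds for every $T$ such that $\sigma\mapsto S^T_\sigma$ is lower hemi-continuous, for the uniform norm, at each accumulation point of $(\sigma_k)$.
\end{prop}

\begin{proof}
See Appendix \ref{app:anchored}.
\end{proof}

Without an additional condition, \eqref{eq:anchored} is false.

\begin{example}\label{ex}
Let $X=\{a,b,c,d\}$ and $Y=\{0,1\}$. Actions $b$ and $d$ produce $y=1$ for sure, and actions $a$ and $c$ produce $y=0$ for sure. The agent believes that $y=1$ with probability $\theta$ whatever she does, where $\Theta=\{1/3,2/3\}$ and the prior is uniform. If she gives probability $p$ to $\theta=2/3$, she expects $y=1$ with probability $(1+p)/3$. Her payoffs are as follows.
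\[
\begin{array}{l|cccc}
\text{action} & a & b & c & d\\ \hline
\text{payoff} & 12-24y & 7-12y & 0 & 30y-19\\
\text{expected payoff} & 4-8p & 3-4p & 0 & 10p-9\\
\text{optimal for $p$ in} & [0,\frac14] & [\frac14,\frac34] & [\frac34,\frac9{10}] & [\frac9{10},1]
\end{array}
\]
Let $F$ be the correspondence of optimal actions. It is the same for every discount factor, since she believes that her actions do not affect what she learns. All of EPY's assumptions hold.

Each $y=1$ doubles the odds of $\theta=2/3$ and each $y=0$ halves them. So her beliefs are $p=\frac12,\frac23,\frac45,\frac23,\frac45,\dots$, and her uniquely optimal actions are $b,b,c,b,c,\dots$. Write $\phi(\sigma)=\sigma(b)+\sigma(d)$. She has always seen more ones than zeros and never plays $d$, so
\begin{equation}\label{eq:path}
\phi(\w(t))>\tfrac12\quad\text{and}\quad\w(t)(d)=0\qquad\text{for all }t\ge1 .
\end{equation}

Now consider the inclusion. We have $K(\frac13,\sigma)-K(\frac23,\sigma)=(2\phi(\sigma)-1)\ln2$. Therefore $F(\Delta\Theta(\sigma))$ equals $\{d\}$ if $\phi(\sigma)>\frac12$, equals $\{a\}$ if $\phi(\sigma)<\frac12$, and equals $X$ if $\phi(\sigma)=\frac12$. In the region $\phi>\frac12$ the inclusion reads $\dot\z=\delta_d-\z$, along which $\phi$ cannot decrease. The only solution starting in this region is thus
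\begin{equation}\label{eq:sol}
\z(s)=e^{-s}\z(0)+(1-e^{-s})\,\delta_d .
\end{equation}
Compare the $d$-coordinates in \eqref{eq:path} and \eqref{eq:sol}. For every $T>0$ and every $t\ge1$, the infimum in \eqref{eq:anchored} is at least $1-e^{-T}$.

Theorem \ref{thm:main} does describe this agent: $\sigma_k$ converges to $\sigma^*=\frac12\delta_b+\frac12\delta_c$, and the constant path at $\sigma^*$ is a solution.
\end{example}

\section{Convergence results}\label{sec:conv}

EPY derive their convergence results from \eqref{eq:anchored}, so we check what follows from Theorem \ref{thm:main}. The definitions are theirs, except that we take attracting sets to be compact.

\subsection{Equilibria and attracting sets}

\begin{defn}
A frequency $\sigma$ is an \textbf{equilibrium} if $\sigma\in\Delta F(\Delta\Theta(\sigma))$. A compact set $A\subseteq\Delta X$ is \textbf{attracting} from a neighborhood $\mathcal U$ of $A$ if $\dist(\z(s),A)\to0$ as $s\to\infty$, uniformly over solutions on $[0,\infty)$ with $\z(0)\in\mathcal U$.
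\end{defn}

\begin{prop}\label{prop:conv}
Under Assumptions \ref{a1}--\ref{a4}, the following hold almost surely.
\begin{itemize}
\item[(i)] If $(\sigma_k)$ converges, its limit is an equilibrium.
\item[(ii)] If $A$ is attracting from $\mathcal U$ and $(\sigma_k)$ has an accumulation point in $\mathcal U$, then $\dist(\sigma_k,A)\to0$.
\end{itemize}
\end{prop}

\begin{proof}
See Appendix \ref{app:conv}.
\end{proof}

Part (i) is EPY's Proposition 1, and part (ii) gives their Proposition 2. Indeed, suppose every non-equilibrium point lies in the basin of an attracting set. Then either all accumulation points of $(\sigma_k)$ are equilibria, or $(\sigma_k)$ approaches one of these sets.

\subsection{Repelling equilibria}

Here the correction matters. EPY call an equilibrium $\sigma^*$ \textbf{repelling} if it has an open neighborhood $\mathcal U$, and there is an integer $T$, with this property: for each $\sigma\in\mathcal U$ and $x\in F(\Delta\Theta(\sigma^*))$, there are $\beta<1$ arbitrarily close to 1 such that every solution from $\beta\sigma+(1-\beta)\delta_x$ leaves $\mathcal U$ by time $T$. Their Proposition 3 says that the frequency converges to a repelling equilibrium with probability zero.

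In Example \ref{ex} it converges to one with probability one. Take $T=1$ and $\mathcal U=\{\sigma:\sigma(a)<\frac12,\ \sigma(d)<\frac12\}$. Since $\phi(\delta_x)\in\{0,1\}$, we have $\phi(\beta\sigma+(1-\beta)\delta_x)=\frac12$ for at most one $\beta$. For any other $\beta$, the solution is \eqref{eq:sol} or its counterpart with $a$ in place of $d$. It is outside $\mathcal U$ at time 1 because $1-e^{-1}>\frac12$. So $\sigma^*$ is repelling, and that proposition needs a further hypothesis. We do not pursue this here.

\begin{thebibliography}{99}

\bibitem[Bena\"im et~al.(2005)]{bhs}
Bena\"im, M., J. Hofbauer, and S. Sorin (2005). Stochastic approximations and differential inclusions. \emph{SIAM Journal on Control and Optimization} 44, 328--348.

\bibitem[Bena\"im et~al.(n.d.)]{bhsnote}
Bena\"im, M., J. Hofbauer, and S. Sorin (n.d.). A note on asymptotic pseudo trajectories for set-valued dynamics. Universit\'e de Neuch\^atel repository, libra.unine.ch.

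\bibitem[Berk(1966)]{berk}
Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.

\bibitem[Bianchi et~al.(2021)]{bianchi}
Bianchi, P., W. Hachem, and S. Schechtman (2021). Stochastic subgradient descent escapes active strict saddles on weakly convex functions. arXiv:2108.02072, Appendix C.

\bibitem[Chung(2001)]{chung}
Chung, K. L. (2001). \emph{A Course in Probability Theory}, 3rd edition. Academic Press.

\bibitem[Esponda and Pouzo(2016)]{ep16}
Esponda, I., and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.

\bibitem[Esponda and Pouzo(2025)]{ep25}
Esponda, I., and D. Pouzo (2025). Berk--Nash rationalizability. arXiv:2505.20708.

\bibitem[Esponda and Pouzo(2026)]{ep26}
Esponda, I., and D. Pouzo (2026). Learning and equilibrium under model misspecification. arXiv:2601.09891.

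\bibitem[Esponda, Pouzo and Yamamoto(2019)]{epy}
Esponda, I., D. Pouzo, and Y. Yamamoto (2019). Asymptotic behavior of Bayesian learners with misspecified models. arXiv:1904.08551. Journal version: \emph{Journal of Economic Theory} 195 (2021), 105260.

\bibitem[Filippov(1988)]{filippov}
Filippov, A. F. (1988). \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer.

\bibitem[Fudenberg et~al.(2023)]{fls}
Fudenberg, D., G. Lanzani, and P. Strack (2023). Pathwise concentration bounds for Bayesian beliefs. \emph{Theoretical Economics} 18, 1585--1622.

\bibitem[Heidhues et~al.(2018)]{hks}
Heidhues, P., B. K\H{o}szegi, and P. Strack (2018). Unrealistic expectations and misguided learning. \emph{Econometrica} 86, 1159--1214.

\bibitem[Nyarko(1991)]{nyarko}
Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory} 55, 416--427.

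\bibitem[Wald(1949)]{wald}
Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. \emph{Annals of Mathematical Statistics} 20, 595--601.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Corollary \ref{cor}}\label{app:cor}

Fix a history as in Theorem \ref{thm:beliefs}. Every sequence of periods tending to infinity has a subsequence along which $(\sigma_k,\mu_{k+1})$ converges to some $(\sigma,\mu)$. Since $K$ is continuous on the compact set $\Theta\times\Delta X$, the integrand $K(\cdot,\sigma_k)-K^*(\sigma_k)$ converges uniformly along this subsequence to the continuous function $K(\cdot,\sigma)-K^*(\sigma)$. The integrals therefore converge to $\int(K(\theta,\sigma)-K^*(\sigma))\mu(d\theta)$, which is zero because $\mu\in\Delta\Theta(\sigma)$. \qed

\subsection{Proof of Proposition \ref{prop:anchored}}\label{app:anchored}

Fix a history as in Theorem \ref{thm:main}, and suppose that the infimum in \eqref{eq:anchored} exceeds some $\eta>0$ along $t_n\to\infty$. Along a subsequence, $\w(t_n+\cdot)$ converges uniformly on $[0,T]$ to a solution $\z$. By \eqref{eq:w}, $\z(0)=\lim_n\w(t_n)$ is an accumulation point of $(\sigma_k)$. By lower hemi-continuity at $\z(0)$, the set $S^T_{\w(t_n)}$ contains a path within $\eta/2$ of $\z$ for all large $n$. That path is eventually within $\eta$ of $\w(t_n+\cdot)$, a contradiction. \qed

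\subsection{Proof of Proposition \ref{prop:conv}}\label{app:conv}

Fix a history as in Theorem \ref{thm:main}.

(i) If $\sigma_k\to\sigma$, the shifts of $\w$ converge to the constant path at $\sigma$. This path is therefore a solution, so $0\in\Delta F(\Delta\Theta(\sigma))-\sigma$.

(ii) Let $\varepsilon>0$ be so small that $N=\{\sigma:\dist(\sigma,A)\le\varepsilon\}$ lies in $\mathcal U$. Choose $T>0$ such that every solution starting in $\mathcal U$ is within $\varepsilon/2$ of $A$ at all times $s\ge T$. There is $t^*$ such that
\begin{equation}\label{eq:trap}
t\ge t^*\text{ and }\w(t)\in N\quad\Longrightarrow\quad\w(t+s)\in N\text{ for all }s\in[T,2T].
\end{equation}
Otherwise Theorem \ref{thm:main} would give a solution that starts in the closed set $N$ and is at distance at least $\varepsilon$ from $A$ at some time in $[T,2T]$.

By hypothesis, $\w(t_n)$ converges to a point of $\mathcal U$ for some $t_n\to\infty$. Along a subsequence, $\w(t_n+T)\to\z(T)$ for a solution $\z$ starting at that point. Hence $\w(t)\in N$ for some $t\ge t^*$. Applying \eqref{eq:trap} at $t,t+T,t+2T,\dots$ shows that $\w$ stays in $N$ from time $t+T$ on. Since $\varepsilon$ can be arbitrarily small, $\dist(\sigma_k,A)\to0$. \qed

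\end{document}
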